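\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\underline{\operatorname{mod}}\,}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\st}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\smallskip{\bf Proof}\ \ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\Large\bf #1}\bigskip}
\newcommand{\subs}[1]{\par\bigskip\noindent{\large\bf #1}\par\bigskip}

\begin{document}

\begin{center}
{\LARGE\bf Self-injective algebras with almost all modules\\[1mm]
in tubes are tame or $\tau$-periodic}
\end{center}
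\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By Crawley-Boevey's theorem and its converse, a finite-dimensional algebra over an algebraically closed field is tame exactly when almost all of its indecomposable modules of each dimension lie in tubes of rank one. We determine the connected self-injective algebras for which almost all indecomposable modules of each dimension are $\tau$-periodic, with no restriction on the period. Such an algebra is tame, or else one power of $\tau$ fixes every non-projective indecomposable module. The reason is that tameness of a connected self-injective algebra is a local property. It can be tested on the support of any one non-zero stable Hom functor, or outside any one proper thick subcategory. The same holds for the derived category of a connected algebra of finite global dimension.
\end{abstract}

\centerline{\Large\bf Contents}
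\medskip

Introduction

1. Thin classes of modules

\quad 1.1 Counting parameters

\quad 1.2 Thin classes and tameness

2. Marked modules

\quad 2.1 A reduction of marked modules

\quad 2.2 Modules containing a given simple module

3. Propagation of thinness in stable categories

\quad 3.1 Syzygies of thin classes

\quad 3.2 The local criterion

4. Periodicity

\quad 4.1 Bounded modules

\quad 4.2 Derived categories

\quad 4.3 Proof of the main theorem

References

\sect{Introduction}

We work over an algebraically closed field $k$ of any characteristic, and write $|k|$ for its cardinality. Algebras are basic and finite-dimensional. Modules are finite-dimensional left modules. The symbols $\tau=D\mathrm{Tr}$ and $\Omega$ denote the Auslander--Reiten translation and the syzygy. ``Almost all'' means all but finitely many up to isomorphism.

\st{Definition 1} \cite{D,CB}\ An algebra $A$ is {\it tame} if for each $d$ there are finitely many $A$-$k[x]$-bimodules $B_i$, free of rank $d$ over $k[x]$, such that almost all indecomposable modules of dimension $d$ have the form $B_i\otimes_{k[x]}k[x]/(x-\lambda)$. This includes finite representation type.

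It is {\it wild} if there is an $A$-$k\langle x,y\rangle$-bimodule $B$, free of finite rank over $k\langle x,y\rangle$, such that $B\otimes_{k\langle x,y\rangle}-$ sends indecomposable modules to indecomposable ones and non-isomorphic modules to non-isomorphic ones.

\medskip

Drozd \cite{D} proved that every algebra is of exactly one of these types. Crawley-Boevey \cite[Theorem D]{CB} proved that over a tame algebra almost all indecomposable modules $X$ of each dimension are {\it homogeneous}, that is, $\tau X\cong X$. The converse is the main theorem of Zhang and Xu \cite{ZX}. A shorter proof was recently given by Chen, Chen, Wen and Xia \cite{CCWX}.

Call an indecomposable module $X$ {\it $\tau$-periodic} if $\tau^mX\cong X$ for some $m\geqslant1$. Such modules fill the tubes and the finite components of the stable Auslander--Reiten quiver \cite{HPR}. The converse of Crawley-Boevey's theorem says that a wild algebra has many modules outside the tubes of rank one. It does not provide any module outside the tubes altogether, and there may be none. For example, most preprojective algebras of Dynkin type are wild, yet $\tau^6$ fixes all their non-projective indecomposable modules; see \cite{ES}.

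For wild blocks of group algebras, the components are described by Erdmann's theorem \cite{E}. For other self-injective algebras, results relating the growth of resolutions to the representation type have usually assumed finite generation of cohomology; see \cite{FW}. This leaves room for a wild self-injective algebra which looks like a tame one: all its families lie in tubes, and beside them it has a discrete set of non-periodic modules. Our main theorem shows that no connected algebra of this kind exists.

\st{Theorem 2} Let $\Lambda$ be a connected self-injective algebra. The following are equivalent.

(i) In each dimension, almost all indecomposable modules are $\tau$-periodic.

(ii) In each dimension, fewer than $|k|$ isomorphism classes of indecomposable modules fail to be $\tau$-periodic.

(iii) $\Lambda$ is tame, or there is $m\geqslant1$ with $\tau^mX\cong X$ for every non-projective indecomposable module $X$.

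\medskip

Over an uncountable field it follows that, as soon as one stable component is non-periodic, the algebra is tame if and only if there are only countably many such components (Corollary 4.3.1).

Theorem 2 comes from a more general principle. By a theorem of Auslander \cite[VI.1.4]{ARS}, finite type of a connected algebra can be recognized from a single component. We prove that tame type of a connected self-injective algebra can be recognized from a single module.

\st{Definition 3} A class of modules is {\it thin} if its members of dimension $d$ depend on $o(d^2)$ parameters. The precise meaning is given in Definition 1.2.1.

\medskip

A class covered in each dimension by finitely many one-parameter families is thin. The class of all indecomposable modules over a wild algebra is not thin.

\st{Theorem 4} Let $\Lambda$ be a connected self-injective algebra which is not semisimple. The following are equivalent.

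(i) $\Lambda$ is tame.

(ii) For some non-projective module $T$, the indecomposable modules $X$ with $\sHom(T,X)\ne0$ form a thin class.

(iii) For some proper thick subcategory $\cP$ of $\smd\Lambda$, the indecomposable modules outside $\cP$ form a thin class.

\medskip

So if $\Lambda$ is wild, then every simple module occurs in the socles of families of indecomposable modules whose number of parameters grows quadratically. Such families also occur outside every proper thick subcategory. No cohomological finiteness condition is needed. The theorem applies equally to repetitive categories, and this gives a result for algebras that are not self-injective.

\st{Theorem 5} Let $A$ be a connected algebra of finite global dimension, and let $\mathbb S$ be the Serre functor of $D^b(A)$.

(i) $A$ is derived tame if and only if, for some non-zero object $T$ of $D^b(A)$, the indecomposable objects $X$ with $\Hom(T,X)\neq0$ form a thin class.

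(ii) Suppose that, for each cohomology dimension vector, almost all indecomposable objects $X$ satisfy $\mathbb S^mX\cong X[l]$ for some $m\geqslant1$ and $l$ depending on $X$. Then $A$ is derived tame or twisted fractionally Calabi--Yau.

\medskip

The key step is Theorem 2.2.1, which holds for every algebra. We mark a simple submodule of a module, factor it out, and then put it back. Under suitable hypotheses this splits off summands from a given thin class and leaves a smaller marked module. Only one marked vector is passed on from each step to the next, so the number of parameters stays small.

Comparing linear with quadratic numbers of parameters is a classical method \cite{P1}. It is also used in \cite{CCWX}, where the rank of a deformation map is bounded by induction on dimension. That argument needs an isomorphism $X\cong\tau X$, whereas the reduction used here does not involve $\tau$.

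We do not classify the arbitrary algebras satisfying condition (i) of Theorem 2, and we do not determine the shapes of the non-periodic components. Theorem 4 is false without self-injectivity: over the wild Kronecker algebra with three arrows, the simple injective module has no non-zero map to any other indecomposable module.

Section 1 sets up the counting of parameters, and Section 2 contains the reduction. Theorem 4 is proved in Section 3. Theorems 5 and 2 are proved in Section 4.

\sect{1 Thin classes of modules}

In this section $A$ is any algebra. We define thin classes and relate them to tameness.

\subs{1.1 Counting parameters}

\st{Definition 1.1.1} Let $p\geqslant0$ be a real number. A subset of a variety is a {\it $p$-set} if it is contained in a union of fewer than $|k|$ constructible subsets, each of dimension at most $p$.

\medskip

For countable $k$ this is a finite union. The reader interested only in conditions (i) and (iii) of Theorem 2 may use finite unions throughout.

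Subsets, finite unions and images under morphisms of $p$-sets are $p$-sets. The product of a $p$-set and a $q$-set is a $(p+q)$-set.

\st{Lemma 1.1.2} (i) If a non-empty open subset of $k^m$ is a $p$-set, then $p\geqslant m$.

(ii) Let $R\subseteq Z\times W$ be a constructible subset of a product of varieties, and let $E\subseteq Z$ be a $p$-set. For $z\in Z$ put $R_z=\{w\in W\mid(z,w)\in R\}$. Then some $p$-set in $W$ meets every non-empty $R_z$ with $z\in E$.

\pf (i) Otherwise $k^m$ is covered by the zero sets of fewer than $|k|$ non-zero polynomials. A non-zero polynomial becomes zero under the substitution $x_1=c$ for only finitely many $c\in k$. So some $c$ leaves all these polynomials non-zero. Repeating this for the other coordinates gives a point outside all the zero sets, a contradiction.

(ii) We may assume that $E$ is constructible of dimension at most $p$, and that $R\subseteq E\times W$. Let $Z'$ be the image of $R$ in $Z$. It suffices to find a constructible subset $R'\subseteq R$ with image $Z'$ and $\dim R'\leqslant\dim Z'$, and then to project $R'$ to $W$.

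We use induction on $\dim Z'$. After splitting $R$ into finitely many pieces, we may assume that it is irreducible and locally closed. Take a closed point of the generic fibre of $R\to\overline{Z'}$, and let $R_1$ be its closure in $R$. Then $\dim R_1=\dim Z'$, and the image of $R_1$ contains a dense open subset of $\overline{Z'}$. The points of $R$ not lying over this image form a constructible set whose image has smaller dimension, so the induction hypothesis applies to it.\eop

\subs{1.2 Thin classes and tameness}

Let $\md_d(A)\subseteq\Hom_k(A,M_d(k))$ be the variety of $A$-module structures on $k^d$. All classes of modules are taken to be closed under isomorphism.

\st{Definition 1.2.1} For a class $\cX$ of modules, let $p(\cX,d)$ be the least $p\geqslant0$ such that some $p$-set in $\md_d(A)$ contains a copy of every $d$-dimensional module in $\cX$. We call $\cX$ {\it thin} if $p(\cX,d)/d^2\to0$ as $d\to\infty$. Equivalently, for every $\varepsilon>0$ there is a constant $C\geqslant 0$ with
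$$p(\cX,d)\leqslant\varepsilon d^2+Cd\qquad\mbox{for all }d\geqslant0.\eqno(1.2\mbox{-}1)$$

Subclasses and finite unions of thin classes are thin. A class with fewer than $|k|$ isomorphism classes in each dimension is thin.

For a class $\cU$ of indecomposable modules, let $\add\cU$ be the class of finite direct sums of its members, including zero. If $\cU$ satisfies (1.2-1), then so does $\add\cU$, with the same $\varepsilon$ and $C$. Indeed, forming direct sums is a morphism of varieties, $d$ has finitely many partitions $d=\sum d_i$, and $\sum d_i^2\leqslant d^2$.

The next statement is a form of the usual geometric criterion for tameness \cite{P1}.

\st{Proposition 1.2.2} $A$ is tame if and only if the class $\cX$ of all indecomposable $A$-modules is thin.

\pf If $A$ is tame, then $p(\cX,d)\leqslant1$ for all $d$.

Otherwise $A$ is wild by Drozd's theorem. Let $B$ be a bimodule as in Definition 1, of rank $r$. For each $s\geqslant1$ it defines a morphism $f:k^{2s^2}\to\md_{rs}(A)$, where $k^{2s^2}$ is the variety of $k\langle x,y\rangle$-module structures on $k^s$. The simple modules form a non-empty open subset $O$ of $k^{2s^2}$, and $f(O)$ consists of indecomposable modules.

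Let $Z\subseteq\md_{rs}(A)$ be constructible of dimension at most $p$. Consider the constructible set
$$\{(V,z)\in O\times Z\mid f(V)\cong z\}.$$
Each of its fibres over $Z$ lies in a single $\mathrm{GL}_s$-orbit, so its dimension is at most $p+s^2$. Projecting to $O$, we see that $O$ is a $(p(\cX,rs)+s^2)$-set. By Lemma 1.1.2 (i), $p(\cX,rs)\geqslant s^2$. Hence $\cX$ is not thin.\eop

\sect{2 Marked modules}

In this section $A$ is still an arbitrary algebra, and $S$ is a fixed simple module. Since $A$ is basic, $\dim S=1$. We give a sufficient condition for the indecomposable modules containing $S$ to form a thin class.

\subs{2.1 A reduction of marked modules}

\st{Definition 2.1.1} (i) A {\it marked module} is a pair $(X,u)$, where $X$ is a module and $u\in X$ is either zero or spans a submodule isomorphic to $S$. It is {\it minimal} if every decomposition $X=X_1\oplus X_0$ with $u\in X_1$ has $X_0=0$.

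(ii) A class $\cU$ of indecomposable modules {\it detects} $S$ if, for every exact sequence
$$0\longrightarrow S\longrightarrow Y\longrightarrow Z\longrightarrow0,$$
the module $Y\oplus Z$ has a direct summand in $\cU$.

\medskip

Minimality is left minimality of the map $S\to X$ in the sense of \cite[I.2]{ARS}. If $X$ is indecomposable and $u\neq0$, then $(X,u)$ is minimal. If $(X,u)$ is minimal and $X\neq0$, then $u\ne0$.

\st{Lemma 2.1.2} Suppose that $\cU$ detects $S$. Let $(X,u)$ be a minimal marked module with $X\ne0$. Then there are submodules $Y=X'\oplus U'$ and $V$ of $X$ such that

(i) $X=Y+V$ and $Y\cap V=ku$;

(ii) $U'$ and $U=V/ku$ belong to $\add\cU$, and $U'\ne0$;

(iii) writing $u=u'+w$ with $u'\in X'$ and $w\in U'$, the pair $(X',u')$ is a minimal marked module.

\pf By the Krull--Schmidt theorem we can write $X/ku=Z\oplus U$, where $U\in\add\cU$ and $Z$ has no summand in $\cU$. Let $Y$ and $V$ be the preimages of $Z$ and $U$ in $X$. This gives (i).

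Next write $Y=X'\oplus U'$, where $U'\in\add\cU$ and $X'$ has no summand in $\cU$. There is an exact sequence $0\to S\to Y\to Z\to0$. Since $\cU$ detects $S$ and $Z$ has no summand in $\cU$, we have $U'\neq0$. This gives (ii).

The vector $u'$ is the image of $u$ under a homomorphism, so $(X',u')$ is a marked module. Suppose that $X'=X_1\oplus X_0$ with $u'\in X_1$, and put $Y_1=X_1\oplus U'$. Then $u\in Y_1$ and $Y=X_0\oplus Y_1$. We claim that
$$X=X_0\oplus(Y_1+V).$$
The two submodules generate $X$ by (i). If $x_0=y_1+v$ with $x_0\in X_0$, $y_1\in Y_1$ and $v\in V$, then $v\in Y\cap V=ku\subseteq Y_1$. Hence $x_0\in X_0\cap Y_1=0$, which proves the claim. As $u\in Y_1+V$, the minimality of $(X,u)$ forces $X_0=0$. This proves (iii).\eop

\subs{2.2 Modules containing a given simple module}

\st{Theorem 2.2.1} If some thin class $\cU$ of indecomposable modules detects $S$, then the indecomposable modules with a submodule isomorphic to $S$ form a thin class.

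\pf Put $n=\dim A$. Fix $\varepsilon>0$, and choose $C$ so that (1.2-1) holds for $\cU$, hence for $\add\cU$. For each $e\geqslant0$, choose an $(\varepsilon e^2+Ce)$-set $F_e\subseteq\md_e(A)$ containing a copy of every $e$-dimensional module in $\add\cU$.

We prove the following claim by induction on $d$.

\smallskip
{\it There is an $(\varepsilon d^2+(C+n)d)$-set $E_d\subseteq\md_d(A)\times k^d$ which contains a copy of every minimal marked module of dimension $d$.}
\smallskip

This is clear for $d=0$. Let $(X,u)$ be minimal of dimension $d>0$, and apply Lemma 2.1.2. Write $d',e',e$ for the dimensions of $X',U',U$. Then $d=d'+e'+e$ and $e'\geqslant1$, so $d'<d$.

Choose a vector space complement of $ku$ in $V$, and identify it with $U$. Then $X=X'\oplus U'\oplus U$ as a vector space. There is a bilinear map $c:A\times U\to k$ such that the action of $a\in A$ and the marked vector are given by
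$$a\,(x,y,z)=\big(ax+c(a,z)u',\ ay+c(a,z)w,\ az\big),\qquad u=(u',w,0).\eqno(2.2\mbox{-}1)$$
Here $ax$, $ay$ and $az$ are computed in the modules $X'$, $U'$ and $U$.

Choose bases of these three spaces so that $(X',u')$ becomes a point of $E_{d'}$, $U'$ a point of $F_{e'}$, and $U$ a point of $F_e$. Then $w\in k^{e'}$ and $c\in k^{ne}$. Formula (2.2-1) defines a polynomial map with values in $\Hom_k(A,M_d(k))\times k^d$, and a copy of $(X,u)$ lies in the image of
$$E_{d'}\times F_{e'}\times k^{e'}\times F_e\times k^{ne}.$$
This product is a $p$-set, where
$$\begin{aligned}
p&=\big(\varepsilon d'^2+(C+n)d'\big)+\big(\varepsilon e'^2+Ce'+e'\big)+\big(\varepsilon e^2+Ce+ne\big)\\
&\leqslant\varepsilon d^2+(C+n)d.
\end{aligned}$$
There are finitely many triples $(d',e',e)$. Take the union of the corresponding images and intersect it with $\md_d(A)\times k^d$. This gives $E_d$ and proves the claim.

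An indecomposable module containing $S$ underlies a minimal marked module. Projecting $E_d$ to $\md_d(A)$ therefore gives (1.2-1) for these modules, with the constant $C+n$.\eop

As a first illustration we recover the theorem of \cite{ZX,CCWX} for algebras without loops. This corollary is not used later.

\st{Corollary 2.2.2} Suppose that $\Ext^1_A(S,S)=0$ for all simple modules $S$. If the class $\cU$ of non-homogeneous indecomposable modules is thin, then $A$ is tame.

\pf Let $M$ be a direct sum of homogeneous modules, with minimal projective presentation $P_1\to P_0\to M\to0$. The dimensions of $\Ext^1(M,S)$ and of $\Hom(S,\tau M)=\Hom(S,M)$ both equal the multiplicity of the projective cover of $S$ in $P_1$.

Now let $0\to S\to Y\to Z\to0$ be exact. Since $\Ext^1(S,S)=0$, we have
$$\dim\Hom(S,Y)=\dim\Hom(S,Z)+1,\qquad\dim\Ext^1(Y,S)\leqslant\dim\Ext^1(Z,S).$$
So $Y$ and $Z$ cannot both be sums of homogeneous modules. Thus $\cU$ detects every simple module. Every indecomposable module contains one of the finitely many simple modules, so Theorem 2.2.1 and Proposition 1.2.2 apply.\eop

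\sect{3 Propagation of thinness in stable categories}

In this section we prove Theorem 4. For use in Theorem 5 we allow infinite quivers. Thus $\Lambda=kQ/I$ is a connected, locally bounded, self-injective $k$-category which is not semisimple. The case of algebras is the case of finite $Q$.

For a finite set $\Sigma$ of vertices, let $\Lambda_\Sigma$ be the finite-dimensional quotient of $\Lambda$ obtained by killing all the other vertices. Its modules are the $\Lambda$-modules supported on $\Sigma$. A class of $\Lambda$-modules is called {\it thin} if, for every $\Sigma$, its members supported on $\Sigma$ form a thin class of $\Lambda_\Sigma$-modules. The category $\Lambda$ is {\it tame} if every $\Lambda_\Sigma$ is tame. For finite $Q$ these notions agree with the earlier ones.

Theorem 2.2.1 remains valid for $\Lambda$, because it can be applied to each $\Lambda_\Sigma$.

We use the following standard facts \cite{ARS,H}. The stable category $\smd\Lambda$ is triangulated with suspension $\Omega^{-1}$, and short exact sequences give triangles. The Nakayama functor $\nu$ is the twist by an automorphism of $\Lambda$, and $\tau\cong\nu\Omega^2$ is an autoequivalence of $\smd\Lambda$. Finally,
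$$\Ext^1(M,N)\cong\sHom(\Omega M,N)\cong D\,\sHom(\tau^{-1}N,M).\eqno(3\mbox{-}1)$$

\subs{3.1 Syzygies of thin classes}

\st{Lemma 3.1.1} Let $\cX$ be a thin class of non-projective indecomposable modules. Then $\Omega^{\pm1}\cX$ and $\tau^{\pm1}\cX$ are thin.

\pf An automorphism of $\Lambda$ induces isomorphisms between the algebras $\Lambda_\Sigma$, and hence between their module varieties. So $\nu^{\pm1}$ preserves thinness. By duality it remains to treat $\Omega\cX$.

Fix $\Sigma$. Let $n$ be the largest dimension of an indecomposable injective module whose socle lies at a vertex of $\Sigma$. Let $\Sigma'\supseteq\Sigma$ be the union of the supports of these injective modules. We count parameters over $\Lambda_{\Sigma'}$.

Suppose that $X\in\cX$ and that $Y=\Omega X$ is supported on $\Sigma$ and has dimension $e$. There is an exact sequence
$$0\longrightarrow Y\longrightarrow P\longrightarrow X\longrightarrow0\eqno(3.1\mbox{-}1)$$
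in which $P$ is both the injective envelope of $Y$ and the projective cover of $X$. So $P$ and $X$ are supported on $\Sigma'$, and $d=\dim X\leqslant ne$. For given $e$, only finitely many $P$ occur.

Fix one such $P$. The pairs $(X,Y)$ in $\md_d(\Lambda_{\Sigma'})\times\md_e(\Lambda_{\Sigma'})$ which admit an exact sequence (3.1-1) form a constructible set $R$. By Schanuel's lemma and the Krull--Schmidt theorem, each non-empty fibre $R_X$ is a single isomorphism class.

By Lemma 1.1.2 (ii), the modules $Y$ under consideration therefore have copies in a $p$-set, where $p=\max_{d\leqslant ne}p(\cX,d)$. These copies lie in the closed subvariety $\md_e(\Lambda_\Sigma)$. As $p=o(e^2)$, the class $\Omega\cX$ is thin.\eop

\subs{3.2 The local criterion}

\st{Definition 3.2.1} For a module $T$, let $\cN(T)$ be the class of indecomposable modules $X$ with $\sHom(T,X)\ne0$. We say that $T$ has {\it thin support} if $\cN(T)$ is thin.

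\medskip

If $F$ is an autoequivalence of $\smd\Lambda$, then $\cN(FT)=F\cN(T)$. By Lemma 3.1.1, the modules of thin support are therefore closed under $\Omega^{\pm1}$ and $\tau^{\pm1}$. They are also closed under direct summands.

\st{Lemma 3.2.2} Suppose that $T$ has thin support, that $S$ is simple, and that $\sHom(T,S)\ne0$. Then $S$ has thin support.

\pf The class $\cU=\cN(T)\cup\cN(\Omega^{-1}T)$ is thin. An exact sequence $0\to S\to Y\to Z\to0$ gives an exact sequence
$$\sHom(\Omega^{-1}T,Z)\cong\sHom(T,\Omega Z)\longrightarrow\sHom(T,S)\longrightarrow\sHom(T,Y).$$
The middle term is non-zero, so one of the outer terms is non-zero. Hence $Y\oplus Z$ has a summand in $\cU$, and $\cU$ detects $S$. By Theorem 2.2.1, the indecomposable modules containing $S$ form a thin class. This class contains $\cN(S)$.\eop

\st{Lemma 3.2.3} Let $X$ be indecomposable and not projective, and let $S$ be simple. No non-zero map $X\to S$ or $S\to X$ factors through a projective module.

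\pf If a non-zero map $X\to S$ factors through a projective module, then it factors through the projective cover $P\to S$. The resulting map $X\to P$ is surjective, because $P$ has simple top. So $P$ is a summand of $X$, a contradiction. The other statement is dual.\eop

\st{Theorem 3.2.4} Conditions (i), (ii) and (iii) of Theorem 4 are equivalent for $\Lambda$.

\pf (i)$\Rightarrow$(iii). Take $\cP=0$, which is a proper subcategory because $\Lambda$ is not semisimple, and use Proposition 1.2.2.

\smallskip

(iii)$\Rightarrow$(ii). The simple modules generate $\smd\Lambda$ as a triangulated category. So some simple module $S$ lies outside $\cP$, and in particular $S$ is not projective.

Let $\cU$ be the thin class of indecomposable modules outside $\cP$. If $0\to S\to Y\to Z\to0$ is exact, then $Y$ and $Z$ cannot both belong to $\cP$. Thus $\cU$ detects $S$. By Theorem 2.2.1, $\cN(S)$ is thin, so we may take $T=S$.

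\smallskip

(ii)$\Rightarrow$(i). We may assume that $T$ is indecomposable. Let $S_0$ be a simple quotient of $T$. Then $\sHom(T,S_0)\neq0$ by Lemma 3.2.3, so $S_0$ has thin support by Lemma 3.2.2.

Let $S$ be any simple module of thin support. Then $\Omega S$ and $\tau^{-1}S$ have thin support. Let $S'$ be a simple module with $\Ext^1(S,S')\ne0$ or $\Ext^1(S',S)\ne0$. By (3-1),
$$\sHom(\Omega S,S')\ne0\qquad\mbox{or}\qquad\sHom(\tau^{-1}S,S')\ne0.$$
So $S'$ has thin support by Lemma 3.2.2. Since $Q$ is connected, it follows that every simple module has thin support.

Now fix $\Sigma$. By Lemma 3.2.3, every non-projective indecomposable $\Lambda$-module supported on $\Sigma$ belongs to $\cN(S)$ for one of the finitely many simple modules $S$ supported on $\Sigma$. Only finitely many indecomposable projective modules are supported on $\Sigma$. Hence the indecomposable $\Lambda_\Sigma$-modules form a thin class, and $\Lambda_\Sigma$ is tame by Proposition 1.2.2.\eop

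This proves Theorem 4. As an example, take $T=\Omega k$ over a finite-dimensional Hopf algebra $H$ which is not semisimple. The principal block is then tame if and only if the indecomposable modules $X$ with $\Ext^1_H(k,X)\ne0$ form a thin class.

\sect{4 Periodicity}

We apply Theorem 3.2.4 to the modules whose minimal projective resolutions are bounded. This yields Theorems 5 and 2.

\subs{4.1 Bounded modules}

Let $\Lambda$ be as in Section 3. A module $X$ is {\it bounded} if the numbers $\dim\Omega^jX$, $j\geqslant0$, are bounded. Every $\tau$-periodic module is bounded, because $\tau\cong\nu\Omega^2$ and $\nu$ preserves dimensions and commutes with $\Omega$.

\st{Proposition 4.1.1} If the unbounded indecomposable modules form a thin class, then $\Lambda$ is tame or every module is bounded.

\pf For a triangle $X\to Y\to Z\to\Omega^{-1}X$, the horseshoe lemma gives
$$\dim\Omega^jY\leqslant\dim\Omega^jX+\dim\Omega^jZ\qquad(j\geqslant1).$$
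Boundedness is also preserved by $\Omega^{\pm1}$ and by direct summands. So the bounded modules form a thick subcategory of $\smd\Lambda$. If it is proper, then $\Lambda$ is tame by Theorem 3.2.4.\eop

The same proof applies to other rates of growth. For example, if $\Lambda$ is wild and has a module of complexity at least $c$, where $1\leqslant c\leqslant\infty$, then the indecomposable modules of complexity at least $c$ do not form a thin class.

An algebra $\Lambda$ is {\it twisted periodic} if $\Omega^n_{\Lambda^e}(\Lambda)\cong{}_1\Lambda_\sigma$ as bimodules, for some $n\geqslant1$ and $\sigma\in\Aut\Lambda$. We need two known results for a connected self-injective algebra $\Lambda$ which is not semisimple.

\smallskip

(a) (Dugas \cite{Du}) Every bounded simple $\Lambda$-module is $\Omega$-periodic.

(b) (Green, Snashall and Solberg \cite[Theorem 1.4]{GSS}) If every simple $\Lambda$-module is $\Omega$-periodic, then $\Lambda$ is twisted periodic.

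\st{Corollary 4.1.2} Let $\Lambda$ be a connected self-injective algebra. Almost all indecomposable modules of each dimension are bounded if and only if $\Lambda$ is tame or twisted periodic.

\pf We may assume that $\Lambda$ is not semisimple. Necessity follows from Proposition 4.1.1, (a) and (b). If $\Lambda$ is twisted periodic, then $\Omega^n$ acts on non-projective indecomposable modules as the twist by an automorphism, so all modules are bounded. If $\Lambda$ is tame, then almost all indecomposable modules of each dimension are homogeneous \cite[Theorem D]{CB}, hence bounded.\eop

\subs{4.2 Derived categories}

Let $A$ be a connected algebra of finite global dimension. Its repetitive category $\widehat A$ is connected, locally bounded, self-injective and not semisimple. By Happel's theorem \cite{H}, there is a triangle equivalence
$$\smd\widehat A\simeq D^b(A).\eqno(4.2\mbox{-}1)$$
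Following de la Pe\~na \cite{P2}, we call $A$ {\it derived tame} if $\widehat A$ is tame; see \cite{GK} for the definition in terms of complexes. A class of indecomposable objects of $D^b(A)$ is called {\it thin} if the corresponding class of $\widehat A$-modules is thin.

The algebra $A$ is {\it twisted fractionally Calabi--Yau} if, for some $m\geqslant1$, the functor $\mathbb S^m$ is isomorphic to a shift composed with the twist by an automorphism of $A$. Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM} proved that this holds if and only if the trivial extension $T(A)$ is twisted periodic.

\st{Proof of Theorem 5} Part (i) is Theorem 3.2.4 for $\widehat A$.

For (ii), note that $\mathbb S$ corresponds to $\tau\Omega^{-1}\cong\nu\Omega$ under (4.2-1). So $\mathbb S^mX\cong X[l]$ becomes $\nu^m\Omega^{m+l}X\cong X$. Since $\nu^m$ moves the support of every non-zero $\widehat A$-module, we have $m+l\ne0$. Hence $\dim\Omega^jX$ is periodic in $j$, and $X$ is bounded.

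An $\widehat A$-module is an iterated extension of its composition factors. The cohomology dimension vector of the corresponding complex is therefore at most the sum of those of the factors. So the $\widehat A$-modules with given composition factors have only finitely many cohomology dimension vectors. By hypothesis, almost all indecomposable ones among them are bounded.

Proposition 4.1.1 now shows that $A$ is derived tame or all $\widehat A$-modules are bounded. In the second case, use the push-down functor from $\widehat A$ to $T(A)=\widehat A/\langle\nu\rangle$. It preserves dimensions and minimal projective resolutions, and every simple $T(A)$-module is in its image. So all simple $T(A)$-modules are bounded. By (a) and (b), $T(A)$ is twisted periodic, and \cite{CDIM} completes the proof.\eop

\subs{4.3 Proof of the main theorem}

\st{Proof of Theorem 2} The implication (i)$\Rightarrow$(ii) is clear. The implication (iii)$\Rightarrow$(i) follows from \cite[Theorem D]{CB} and the fact that there are only finitely many indecomposable projective modules.

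Assume (ii), and suppose that $\Lambda$ is not tame. The unbounded indecomposable modules are not $\tau$-periodic, so they form a thin class. By Proposition 4.1.1, all modules are bounded. By (a) and (b), $\Lambda$ is twisted periodic.

Write $X^h$ for the twist of a module $X$ by $h\in\Aut\Lambda$. On non-projective indecomposable modules, both $\nu$ and some power $\Omega^n$, $n\geqslant1$, act as twists. Since $\tau^n\cong\nu^n\Omega^{2n}$, there is $\theta\in\Aut\Lambda$ such that
$$\tau^nX\cong X^\theta\quad\mbox{for every non-projective indecomposable module }X.\eqno(4.3\mbox{-}1)$$
Let $G$ be the Zariski closure of $\langle\theta\rangle$ in $\Aut\Lambda$. It is a commutative algebraic group. Let $G^0$ be its identity component.

Fix a non-projective indecomposable module $X$, and put $G_X=\{h\in G\mid X^h\cong X\}$. This is a constructible subgroup of $G$, hence a closed one. We claim that $G^0\subseteq G_X$.

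Suppose not. Then $G/G_X$ has positive dimension, so the modules $X^h$ with $h\in G$ fall into $|k|$ isomorphism classes, all of the same dimension. By (ii), some $X^h$ is $\tau$-periodic. By (4.3-1), some power $\theta^j$ with $j\geqslant1$ then fixes its isomorphism class. As $G$ is commutative, $\theta^j\in G_X$. Hence $G_X$ contains the closure of $\langle\theta^j\rangle$. This closure has finite index in $G$, so it contains $G^0$. This contradiction proves the claim.

Let $r$ be the index of $G^0$ in $G$. Then $\theta^r\in G^0$, so $\tau^{nr}X\cong X$ for every non-projective indecomposable module $X$. This is (iii), with $m=nr$.\eop

\st{Corollary 4.3.1} Let $k$ be uncountable, and let $\Lambda$ be a connected self-injective algebra whose stable Auslander--Reiten quiver has a non-periodic component. If $\Lambda$ is tame, there are only countably many non-periodic components. If $\Lambda$ is wild, there are $|k|$ of them.

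\pf If $\Lambda$ is tame, only countably many indecomposable modules are non-homogeneous, by \cite[Theorem D]{CB}. If $\Lambda$ is wild, then condition (iii) of Theorem 2 fails, and hence so does (ii). So there are $|k|$ indecomposable modules which are not $\tau$-periodic. Each component is countable, and there are at most $|k|$ modules up to isomorphism. Therefore these modules lie in exactly $|k|$ components.\eop

\end{document}
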